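\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\dd{{\mathrm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pv}{p.v.}

\title{Asymptotics of curve counts in $\CC P^2$ by Lagrange inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of the Tian--Wei expansions for the numbers of rational and elliptic plane curves of large degree, using only a formal change of variable and Laplace's method on a circle.
\end{abstract}

\section{Introduction}

The Gromov--Witten invariants of $\CC P^2$ count plane curves. Let $N_{g,d}$ be the number of irreducible curves of geometric genus $g$ and degree $d$ passing through $3d-1+g$ general points, and put
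$$n_{g,d}\,=\,\frac{N_{g,d}}{(3d-1+g)!}.$$
In genus $0$ these numbers are determined by Kontsevich's recursion, which expresses the WDVV equation (see \cite{KM}, \cite{RT}). In genus $1$ they are determined by the Eguchi--Hori--Xiong recursion (see \cite{EHX}, \cite{P}). Their behavior as $d\to\infty$ is described to all orders by two theorems of G.~Tian and D.~Wei \cite{TW}. The purpose of this note is to derive both theorems from the recursions in a simpler way.

The first theorem concerns rational curves.

\begin{thm}[Tian--Wei]\label{th:0}
There are real numbers $x_0$ and $a_3^0,a_4^0,\dots$, with $a_3^0>0$, such that for every $N\ge 4$,
$$n_{0,d}\,=\,e^{-dx_0}\left(\sum_{k=3}^{N-1}a_k^0\,d^{-k-1/2}\,+\,O(d^{-N-1/2})\right).$$
\end{thm}

\begin{cor}
The sequence $\sqrt[d]{n_{0,d}}$ converges to $e^{-x_0}$.
\end{cor}

The leading term was stated by P.~Di Francesco and C.~Itzykson \cite{DI}. A.~Zinger \cite{Z1} pointed out two gaps in their argument and closed one of them, by establishing the square root expansion of the generating function at its real singular point. The other was closed in \cite{TW}. A combined account is given in \cite{Z2}.

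The second theorem concerns elliptic curves.

\begin{thm}[Tian--Wei]\label{th:1}
Let $x_0$ be as in Theorem \ref{th:0}. There are real numbers $a_0^1,a_1^1,\dots$ such that for every $N\ge 0$,
$$n_{1,d}\,=\,e^{-dx_0}\left(\frac1{48d}\,+\,\sum_{k=0}^{N-1}a_k^1\,d^{-k-3/2}\,+\,O(d^{-N-3/2})\right).$$
\end{thm}

\begin{cor}
The sequence $\sqrt[d]{n_{1,d}}$ also converges to $e^{-x_0}$.
\end{cor}

The use of the Eguchi--Hori--Xiong recursion for this purpose was suggested in \cite{Z1}. Recently S.~Guo, G.~Tian and T.~Xu \cite{GTX} obtained expansions in every genus.

The proofs in \cite{TW}, \cite{Z2} and \cite{GTX} all go through singularity analysis. One shows that $\sum n_{g,d}e^{dz}$ has a finite abscissa of convergence, locates its singular points on the boundary line, continues it across the rest of that line, constructs a convergent Puiseux expansion at the singular points, and transfers this expansion to the coefficients.

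The proof below needs none of these steps. It uses no a priori bound on $n_{g,d}$ and no existence theorem for differential equations, and the series $\sum n_{g,d}e^{dz}$ remain formal throughout. We write $e^z=se^{-V(s)}$ for a certain power series $V$, and observe that the WDVV equation forces \emph{all coefficients of $V$ to be positive}. Lagrange inversion then expresses $n_{0,d}$ and $n_{1,d}$ exactly as integrals over a circle in the $s$-plane. By positivity these are Laplace integrals with a single saddle point. In genus $1$ the integrand has a simple pole at that point, and the constant $1/48$ comes from half of its residue.

The change of variable is due to Tian and Wei. Up to normalization, $\log s$ is the real time parameter in the proof of \cite[Lemma 3.1]{TW}, and \eqref{eq:sys} below is a linear transform of the system which they use there to obtain the Puiseux expansion. What appears to be new is to expand in powers of $s$ and to extract the invariants in that variable. Lagrange inversion followed by the saddle point method is a classical route to the asymptotics of Otter \cite{O} and Meir--Moon \cite{MM} for trees; see \cite[Chapter VIII]{FS} and \cite{FM}. We include proofs of the versions of these two tools that we use.

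\section{Consequences of the WDVV equation in a new variable}

Consider the formal power series $F_g=\sum_{d\ge1}n_{g,d}\,q^d$ in $q=e^z$, and let a prime denote $q\,\dd/\dd q$. We have $n_{0,1}=1/2$. The WDVV equation $f_{222}=f_{112}^2-f_{111}f_{122}$ for $f(t_1,t_2)=t_2^{-1}F_0(t_2^3e^{t_1})$ (see \cite{KM}, \cite{RT}, \cite{DI}) reads
\begin{equation}\label{eq:wdvv}
(27+2F_0'-3F_0'')\,F_0'''\,=\,6F_0-33F_0'+54F_0''+(F_0'')^2.
\end{equation}
Put
$$X=\frac{9F_0''-9F_0'+2F_0}{27},\qquad U=\frac{3F_0''-2F_0'}{27},\qquad W=\frac{F_0''}{9}.$$
Then
\begin{equation}\label{eq:pre}
3(1-U)W'=X+U+2W+W^2,\qquad 3U'=3W'-2W,\qquad X'=3U'-U.
\end{equation}
The first identity is \eqref{eq:wdvv} divided by $81$, and the other two follow from the definitions.

Write $U/(1-U)=\sum_{d\ge1}b_dq^d$ and define $s=q\exp\big(\sum_{d\ge1}b_dq^d/d\big)$, so that $s'/s=1/(1-U)$. Since $s=q+O(q^2)$, every formal power series in $q$ is also one in $s$. \emph{From now on we regard all series as series in $s$.} We write $[s^k]$ for the coefficient of $s^k$, and $X_k,U_k,W_k$ for $[s^k]X,[s^k]U,[s^k]W$. A dot denotes $s\,\dd/\dd s$, so the chain rule gives $\dot H=(1-U)H'$ for every series $H$. In particular $\dot q/q=1-U$, that is,
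\begin{equation}\label{eq:V}
q\,=\,s\,e^{-V(s)},\qquad\text{where}\quad V(s)=\sum_{k\ge1}\frac{U_k}{k}\,s^k.
\end{equation}
After multiplying the last two identities in \eqref{eq:pre} by $1-U$, we obtain
\begin{equation}\label{eq:sys}
\begin{aligned}
3\dot W&\,=\,X+U+2W+W^2,\\
3\dot U&\,=\,3\dot W-2(1-U)W\,=\,X+U+2UW+W^2,\\
\dot X&\,=\,3\dot U-(1-U)U\,=\,X+(U+W)^2.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:pos}
For all $k\ge1$, the numbers $X_k,U_k,W_k$ are positive and $W_k\le 3U_k$. Moreover,
\begin{equation}\label{eq:ric}
k\,U_k\,\le\,16\,[s^k]\,U^2\qquad\text{for } k\ge2.
\end{equation}
\end{lem}

\begin{proof}
The three series have no constant term, and $(X_1,U_1,W_1)=(\frac1{27},\frac1{54},\frac1{18})$. Comparing coefficients in \eqref{eq:sys} gives
\begin{align*}
(k-1)X_k&\,=\,[s^k](U+W)^2,\\
(3k-1)U_k&\,=\,X_k+[s^k](2UW+W^2),\\
(3k-2)W_k&\,=\,X_k+U_k+[s^k]\,W^2.
\end{align*}
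The quadratic terms involve only indices less than $k$, so positivity follows by induction. The last two lines then give $(3k-2)W_k\le 3kU_k$, whence $W_k\le3U_k$. Inserting this in the first two lines, we get $(3k-1)U_k\le(16+15)\,[s^k]\,U^2$ for $k\ge2$. As $3k-1\ge 2k$, this implies \eqref{eq:ric}.
\end{proof}

The next lemma provides the saddle point.

\begin{lem}\label{lem:rho}
There is $\rho>0$ such that $U$, $V$ and $W$ have radii of convergence greater than $\rho$, and $U(\rho)=1$.
\end{lem}

\begin{proof}
Let $P_m(s)=\sum_{k=1}^mU_ks^k$ and let $\rho_m$ be the positive root of $P_m=1$. The numbers $\rho_m$ decrease to a limit $\rho$. By \eqref{eq:ric} we have $\dot P_m\le P_m+16P_m^2$ for $s>0$, which says that
$$h_m(s)\,=\,s\left(16+\frac1{P_m(s)}\right)$$
is nondecreasing. Hence $17\rho_m=h_m(\rho_m)\ge h_m(0+)=54$, and so $\rho>0$.

Now fix $r$ with $\rho<r<17\rho/16$. For large $m$ we have $\rho_m<r$, hence $h_m(r)\ge17\rho_m\ge17\rho$, that is, $P_m(r)\le r/(17\rho-16r)$. Therefore $U$ converges uniformly on $|s|\le r$, and $U(\rho)=\lim P_m(\rho_m)=1$. The series $V$ and $W$ converge there too, since their coefficients lie between $0$ and $3U_k$.
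\end{proof}

To recover coefficients in $q$, we use the Lagrange inversion formula.

\begin{lem}\label{lem:lag}
For any formal series $H=\sum_{j\ge1}\eta_jq^j$ and any $d\ge1$, we have
$$d\,\eta_d\,=\,[s^d]\big(\dot H\,e^{dV}\big).$$
\end{lem}

\begin{proof}
Terms with $j>d$ affect neither side, so by linearity we may take $H=q^j$. By \eqref{eq:V}, the right side is the constant term in $s$ of the Laurent series $q^{-d}\dot H=jq^{j-d-1}\dot q$. If $j\ne d$, this series is obtained by applying $s\,\dd/\dd s$ to $jq^{j-d}/(j-d)$, so its constant term is $0$. If $j=d$, it equals $d\cdot(1-U)$, whose constant term is $d$.
\end{proof}

\section{Proof of Theorem \ref{th:0}}

Define
$$x_0=\log\rho-V(\rho),\qquad \phi(\theta)=i\theta+V(\rho)-V(\rho e^{i\theta}),$$
so that
\begin{equation}\label{eq:circle}
s^{-d}e^{dV(s)}\,=\,e^{-dx_0}\,e^{-d\phi(\theta)}\qquad\text{for } s=\rho e^{i\theta}.
\end{equation}
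Since $\sum U_k\rho^k=1$, we have
$$\phi(\theta)\,=\,\sum_{k\ge1}\frac{U_k\rho^k}{k}\,\big(1+ik\theta-e^{ik\theta}\big).$$
Every term vanishes to second order at $\theta=0$ and has nonnegative real part. In particular $\re\phi(\theta)\ge U_1\rho\,(1-\cos\theta)$. Thus there are a smooth function $\psi$ on $[-\pi,\pi]$ and a constant $c>0$ such that
\begin{equation}\label{eq:psi}
\phi(\theta)=\theta^2\psi(\theta),\qquad \re\psi\ge c,\qquad \psi(0)=\tfrac12\,\dot U(\rho).
\end{equation}

The following lemma is Laplace's method. We allow a simple pole at $\theta=0$, with the integral taken as a principal value, so that it serves in genus $1$ as well.

\begin{lem}\label{lem:lap}
Suppose that $\theta A(\theta)$ extends to a smooth complex function on $[-\pi,\pi]$. Then there are $c_0,c_1,\ldots\in\CC$ such that for every $N\ge0$,
$$\frac1{2\pi}\,\pv\int_{-\pi}^{\pi}A(\theta)\,e^{-d\phi(\theta)}\,\dd\theta\,=\,\sum_{k=0}^{N-1}c_k\,d^{-k-1/2}\,+\,O(d^{-N-1/2}).$$
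If $A$ itself is smooth, then $c_0=A(0)\,\big(2\pi\dot U(\rho)\big)^{-1/2}$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function with compact support in $(-\pi,\pi)$ which equals $1$ near $0$. By \eqref{eq:psi}, replacing $A$ by $\chi A$ changes the integral by an exponentially small amount. Put
$$G(\theta,v)\,=\,\chi(\theta)\,\theta A(\theta)\,e^{-v^2\psi(\theta)},$$
extended by zero to all real $\theta$. The substitution $\theta=\pm\varepsilon v$, with $\varepsilon=d^{-1/2}$, turns the principal value integral of $\chi Ae^{-d\phi}$ into
$$I(\varepsilon)\,=\,\int_0^\infty\frac{G(\varepsilon v,v)-G(-\varepsilon v,v)}{v}\,\dd v.$$
Consider this expression for all $\varepsilon\in\RR$. The integrand vanishes at $\varepsilon=0$. By \eqref{eq:psi} we have $|\partial_\theta^jG|\le C_j(1+v^2)^je^{-cv^2}$. So for $j\ge1$ the $j$-th derivative of the integrand with respect to $\varepsilon$ is bounded by the integrable function $2C_jv^{j-1}(1+v^2)^je^{-cv^2}$. Hence $I$ is well defined and smooth on $\RR$. It is also odd, so Taylor's formula at $\varepsilon=0$ gives the expansion. If $A$ is smooth, then
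$$2\pi c_0\,=\,2\int_0^\infty\partial_\theta G(0,v)\,\dd v\,=\,2A(0)\int_0^\infty e^{-v^2\dot U(\rho)/2}\,\dd v\,=\,A(0)\sqrt{2\pi/\dot U(\rho)},$$
as claimed.
\end{proof}

We apply Lemma \ref{lem:lag} to $W=\frac19\sum d^2n_{0,d}\,q^d$. By Lemma \ref{lem:rho}, the coefficient $[s^d](\dot We^{dV})$ is given by Cauchy's formula on the circle $|s|=\rho$. In view of \eqref{eq:circle}, this yields the exact formula
\begin{equation}\label{eq:exact0}
n_{0,d}\,=\,\frac{9\,e^{-dx_0}}{d^3}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}\dot W(\rho e^{i\theta})\,e^{-d\phi(\theta)}\,\dd\theta.
\end{equation}
Use Lemma \ref{lem:lap} with $A(\theta)=\dot W(\rho e^{i\theta})$ and take real parts. We obtain the expansion in Theorem \ref{th:0} with $a_{k+3}^0=9\re c_k$. By Lemma \ref{lem:pos}, its leading coefficient
$$a_3^0\,=\,9\,\dot W(\rho)\,\big(2\pi\dot U(\rho)\big)^{-1/2}$$
is positive. This proves Theorem \ref{th:0}.

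\begin{rem}
The constants $x_0$ and $a_3^0$ are expressed through the values of $V$, $\dot U$ and $\dot W$ at the root $\rho$ of $U=1$. This point lies inside the discs of convergence, so all the series involved converge geometrically.
\end{rem}

\section{Proof of Theorem \ref{th:1}}

The Eguchi--Hori--Xiong recursion, proved in \cite{P}, states that
$$n_{1,d}\,=\,\frac{(d-1)(d-2)}{216}\,n_{0,d}\,+\,\frac1{27d}\sum_{j=1}^{d-1}j(3j-2)(d-j)\,n_{0,j}\,n_{1,d-j}.$$
Multiplying by $d\,q^d$ and summing over $d$, we get
$$(1-U)F_1'\,=\,\frac{F_0'''-3F_0''+2F_0'}{216}\,=\,\frac{W'}{24}-\frac U8.$$
In the variable $s$ this becomes
\begin{equation}\label{eq:F1}
\dot F_1\,=\,\frac{\dot W}{24\,(1-U)}-\frac U8.
\end{equation}
By Lemma \ref{lem:rho}, the right side is meromorphic in a neighborhood of the disc $|s|\le\rho$, and we denote this function by $\dot F_1$ too. At every point $s\ne\rho$ of the closed disc,
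$$\re\big(1-U(s)\big)\,=\,\sum_{k\ge1}U_k\big(\rho^k-\re s^k\big)\,\ge\,U_1(\rho-\re s)\,>\,0,$$
so $\dot F_1$ is holomorphic there. At $s=\rho$, the second line of \eqref{eq:sys} gives $\dot W(\rho)=\dot U(\rho)>0$. Hence $\dot F_1/s$ has a simple pole at $\rho$ with residue $-1/24$.

Consequently the only possible poles of $\dot F_1\,e^{dV}s^{-d-1}$ in the closed disc are $0$ and $\rho$. The residue at $0$ is $d\,n_{1,d}$ by Lemma \ref{lem:lag}, and the residue at $\rho$ is $-e^{-dx_0}/24$ by \eqref{eq:circle}. In the principal value integral over $|s|=\rho$, a simple pole on the contour contributes half of its residue. The residue theorem therefore gives the exact formula
\begin{equation}\label{eq:exact1}
n_{1,d}\,=\,\frac{e^{-dx_0}}{d}\left(\frac1{48}\,+\,\frac1{2\pi}\,\pv\int_{-\pi}^{\pi}\dot F_1(\rho e^{i\theta})\,e^{-d\phi(\theta)}\,\dd\theta\right).
\end{equation}
Since $\theta\,\dot F_1(\rho e^{i\theta})$ extends smoothly to $[-\pi,\pi]$, Lemma \ref{lem:lap} applies with $A(\theta)=\dot F_1(\rho e^{i\theta})$. Taking real parts, we obtain the required expansion with $a_k^1=\re c_k$. This proves Theorem \ref{th:1}.

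Both corollaries follow by taking $d$-th roots, because the leading coefficients $a_3^0$ and $1/48$ are positive.

\end{document}
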